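# Measured quantum groupoids with a central basis and Egorov's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enock stated that the norm closed left leg $A_n(W)$ of a measured quantum groupoid with a central basis is a C\*-quantum groupoid. Two examples show that this is false. For a separable predual, we prove that $A_n(W)$ contains a weakly dense C\*-algebra with all the stated properties, except that the fibres of the Haar weights are only shown to be faithful almost everywhere. They are faithful everywhere in the abelian case and when source and range coincide. The proof rests on Egorov's theorem and one estimate for the rows of $W$.

## 1. Introduction

**1.1.** Lesieur's measured quantum groupoids [L] are a common extension of measured groupoids and of the locally compact quantum groups of Kustermans and Vaes [KV]. Each has a pseudo-multiplicative unitary $W$, whose coefficients span a weakly dense subspace of the underlying von Neumann algebra $M$. Let $A_n(W)$ be the norm closure of this subspace.

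**1.2.** The main theorem of [E1], Theorem 7.9, asserts that $A_n(W)$ is a C\*-quantum groupoid, built from Blanchard's continuous fields [B1], [B2], whenever the basis $N$ is central. Its proof applies Dini's theorem to strongly convergent monotone sequences in $N$ ([E1], 2.2.1 and 6.6; the argument recurs in [E2], 2.2). Such sequences need not converge at every point of the spectrum.

**1.3.** That theorem cannot be proved at full strength, because **it is false**. The coproduct need not restrict to $A_n(W)$ (3.1), and $A_n(W)$ need not be self-adjoint (3.2).

We prove instead that its conclusions hold for a weakly dense subalgebra of $A_n(W)$ (6.2). Our result has two further limitations. We suppose $M_*$ separable. We also obtain one axiom, faithfulness of the weights on each fibre, only almost everywhere in general. We obtain it everywhere if $M$ is abelian, if $\alpha=\beta$, or if $N$ is atomic, and we do not know whether this is always possible. We know of no earlier correction.

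**1.4.** We write $W$ as a matrix and make countably many limits uniform by Egorov's theorem. Neither duality nor regularity is needed, and no result of [E1] is used.

The use of coefficients and formula (7) are Enock's. Extracting a topology from a measured groupoid goes back to Ramsay [R], and working with a C\*-module of bounded vectors to Timmermann [Ti]. Lemma 4.3 adapts Woronowicz's use of manageability [W]. The density argument of 4.1 follows [KV], and the form $s$ of 5.1 is the usual self-polar form of modular theory.

**1.5.** Chapter 2 contains the preliminaries and chapter 3 the counterexamples. The algebra is constructed in chapter 4, the weights in chapter 5, and the theorem is proved in chapter 6. Chapter 7 treats the opposite direction.

## 2. Preliminaries

We recall the axioms to be verified and the facts we quote. Brackets $[\,\cdot\,]$ denote closed linear spans.

### 2.1. C\*-quantum groupoids ([E1], 5.2, 7.2, 7.4, 7.8)

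Let $A$ be a $C_0(X)$-algebra via $\alpha$, with fibres $A^x$. A *continuous field of weights* is a family $(\varphi^x)$ of non-zero lower semi-continuous weights on $A$ with the following properties:

- they are KMS for a common norm continuous group;
- $\varphi^x(\alpha(f)a)=f(x)\varphi^x(a)$;
- the function $\varphi(a):x\mapsto\varphi^x(a)$ is Borel for $a\ge0$, and is bounded and continuous for $a$ in a dense hereditary cone $F$.

We take $F$ invariant under the group, and put $\mathfrak N_\varphi=\{c:c^*c\in F\}$ and $\omega_c=\varphi(c^*\cdot c)$. In [E1] one also requires:

**(F)** each $\varphi^x$ is faithful on $A^x$.

A *C\*-quantum groupoid* consists of two such structures $(\alpha,\varphi)$ and $(\beta,\psi)$ on $A$, a Radon measure $\nu$ with full support, and a non-degenerate coassociative homomorphism $\Gamma:A\to M(A\,{}_\beta\!\otimes^m_\alpha A)$. Here $\otimes^m$ is Blanchard's minimal tensor product over $C_0(X)$. The axioms are:

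- $\Gamma\alpha=\alpha\otimes1$ and $\Gamma\beta=1\otimes\beta$;
- for $c\in\mathfrak N_\varphi$ and $b\in\mathfrak N_\psi$, the sets $(id\otimes\omega_c)\Gamma(A)$ and $(\omega_b\otimes id)\Gamma(A)$ lie in $A$;
- with $\Phi=\int\varphi^xd\nu$ and $\Psi=\int\psi^xd\nu$, the representations $\pi_\Psi\alpha$ and $\pi_\Phi\beta$ extend normally to $L^\infty(X,\nu)$;
- for $a\in F$, $b\in\mathfrak N_\psi$ and every $x$,
$$\varphi^x\big((\omega_b\otimes id)\Gamma(a)\big)=\psi^x\big(b^*\alpha(\varphi(a))b\big),\tag{1}$$
and symmetrically for $\psi$.

The coproduct is *simplifiable* if each of the two families of slices spans a dense subspace of $A$.

In [E1] the right side of (1) is printed as $\psi^x(b^*b)\varphi^x(a)$. Replacing $a$ by $\alpha(f)a$ shows that this forces $\alpha=\beta$, and then the two formulas agree.

### 2.2. Notations

Let $(N,M,\alpha,\beta,\Gamma,T,T',\nu_0)$ be a measured quantum groupoid with $M_*$ separable and $\alpha(N)$ central. Then $\beta(N)$ is central too. We work with a finite measure $\nu$ equivalent to $\nu_0$. Let $H,\Lambda,J,\Delta,\sigma$ be the modular data of $\Phi=\nu\circ\alpha^{-1}\circ T$.

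Disintegrate $H$ along $\alpha$, and let $D$ be the space of essentially bounded sections. It has an $N$-valued inner product $\langle\xi,\eta\rangle$. We put $|\xi|=\langle\xi,\xi\rangle^{1/2}$, $\|\xi\|=\||\xi|\|_\infty$ and $f\xi=\alpha(f)\xi$. For $a\in M$, the function $n(a)\in N$ is the fibrewise norm of $a$.

For $\xi\in D$, let $\rho_\xi$ and $\rho'_\xi$ be the maps $v\mapsto v\otimes\xi$ from $H$ into $H{}_\beta\!\otimes_\alpha H$ and $H{}_\alpha\!\otimes_\alpha H$ respectively. The coefficients $w(\xi,\eta)=\rho_\eta'^*W\rho_\xi$ satisfy
$$w(f\xi,g\eta)=\beta(f)\alpha(\bar g)w(\xi,\eta),\qquad w(\xi,\eta)^*w(\xi,\eta)\le\|\eta\|^2\beta(|\xi|^2).\tag{2}$$
The space $A_n(W)$ is the closed span of those with $|\xi|,|\eta|\in L^2(\nu_0)$.

By Gram–Schmidt, choose $e_k\in D$ with $Je_k=e_k$ and $|e_1|=1$, whose non-zero values form an orthonormal basis of almost every fibre. Put $p_k=|e_k|^2$ and $w_{ij}=w(e_j,e_i)$.

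### 2.3. Lesieur's theory ([L]; see also [E3], chapter 3)

We use the following facts.

**(L1)** The unitary $W$ satisfies the pentagon equation and commutes with $1\otimes\beta(N)$. Its coefficients span a weakly dense subspace of $M$. We have $\Gamma(z)=W^*(1\otimes z)W$ and, for $c,u\in\mathfrak N_T$,
$$(1\otimes JuJ)W^*\rho'_{\Lambda(c)}=\Gamma(c)\rho_{J\Lambda(u)}.\tag{3}$$

**(L2)** The co-inverse $R$ is an involutive anti-automorphism which exchanges $\alpha$ and $\beta$ and flips $\Gamma$. It satisfies $R(w(\xi,\eta))=w(J\eta,J\xi)$.

**(L3)** The scaling group $\tau$ and $\sigma'_t=R\sigma_{-t}R$ fix $\alpha(N)$ and $\beta(N)$ pointwise, and $\Gamma\tau_t=(\sigma_t*\sigma'_{-t})\Gamma$. The standard implementations of $\tau_t$ and $\sigma'_{-t}$ are
$$P^{it}\Lambda(c)=\lambda^{t/2}\Lambda(\tau_tc),\qquad V_t\Lambda(c)=\lambda^{t/2}\Lambda(\sigma'_{-t}c),$$
where $\lambda=\alpha(q)=\beta(q)$ is the scaling operator.

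**(L4)** $W$ is manageable. This means that it commutes with $P^{it}\otimes P^{it}$, and that for $v\in\mathcal D(P^{-1/2})$ and $v'\in\mathcal D(P^{1/2})$,
$$(w(\xi,\eta)^*v\,|\,v')=(w(J\xi,J\eta)P^{-1/2}v\,|\,P^{1/2}v').$$

**(L5)** The left-invariant weight $T_1=RT'R$ equals $T(\beta(h)\,\cdot)$ for a positive non-singular $h$ affiliated with $N$.

### 2.4. Lemma

*(i) We have $\tau_t(w(\xi,\eta))=w(P^{it}\xi,P^{it}\eta)$ and $\sigma_t(w(\xi,\eta))=w(V_t\xi,P^{it}\eta)$.*

*(ii) If $\xi,\eta,P^{-1/2}\xi,P^{1/2}\eta$ belong to $D$, then*
$$w(\xi,\eta)^*=w(JP^{-1/2}\xi,JP^{1/2}\eta),\qquad P^{-1/2}w_{ij}^*\xi=w_{ij}P^{-1/2}\xi.\tag{4}$$

*(iii) We have $R(w_{ij})=w_{ji}$ and, with weakly convergent sums,*
$$\textstyle\sum_kw_{ki}^*w_{kj}=\delta_{ij}\beta(p_i),\qquad\sum_kw_{ik}w_{jk}^*=\delta_{ij}\alpha(p_i),\tag{5}$$
$$\textstyle w(\xi,\eta)w_{ij}=\sum_lw(w_{jl}^*\xi,w_{il}^*\eta),\tag{6}$$
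$$\textstyle\Gamma(w_{ij})=\sum_kw_{ik}\otimes w_{kj}.\tag{7}$$

*Proof.* (i) The first formula is the commutation in (L4). By (3), for $\zeta\in D$,
$$w(Ju^*J\zeta,\Lambda(c))=\rho_{J\Lambda(u)}^*\Gamma(c^*)\rho_\zeta.\tag{8}$$
By (L3), $\sigma_t$ sends the right side to $\rho^*_{JV_t\Lambda(u)}\Gamma(\tau_tc^*)\rho_{V_t\zeta}$. By (8) again, this is $w(V_tJu^*J\zeta,P^{it}\Lambda(c))$. The second formula follows by density.

(ii) In (L4), move $(P\otimes P)^{1/2}$ across $W$ and use $P^{1/2}J=JP^{-1/2}$. This gives the first formula. The second is (L4) for the vectors $e_j,e_i$.

(iii) The first formula is (L2), and (5) is the unitarity of $W$. Expand the third leg of $W_{23}W_{12}=W_{12}W_{13}W_{23}$ in the basis $(e_k)$. This gives $(1\otimes w_{ij})W=W\sum_kw_{ik}\otimes w_{kj}$, which is (7). With (5), we deduce
$$\textstyle W(w_{ij}\otimes1)=\sum_l(1\otimes w_{il})W(1\otimes w_{jl}^*).$$
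Compressing by $\rho_\eta'^*$ and $\rho_\xi$ gives (6). ∎

## 3. Two counterexamples

In both examples $N=\ell^\infty(\mathbb N)$, and $\nu_0$ is a probability measure with full support.

### 3.1. Example

Take the pair groupoid $\mathbb N\times\mathbb N$ with Haar system $\delta_x\times\nu_0$. Then $M=\ell^\infty(\mathbb N^2)$ and $\Gamma(a)(x,y,z)=a(x,z)$. The coefficients are $w(\xi,\eta)(x,y)=(\xi(y)|\eta(x))$, where $\xi,\eta$ are bounded maps $\mathbb N\to\ell^2(\nu_0)$.

A constant unit vector gives $1\in A_n(W)$. An orthonormal sequence shows that the indicator function $d$ of the diagonal lies in $A_n(W)$.

The tensor square of $A_n(W)$ is therefore unital. If $\Gamma(d)$ were a multiplier of it, $\Gamma(d)$ would be a uniform limit of finite sums $\sum b_i(x,y)c_i(y,z)$. Fixing $y$, we would find that the rows $d(x,\cdot)$ form a relatively compact subset of $\ell^\infty$. But they are at mutual distance $1$.

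So Theorems 6.8 and 7.9(iii) of [E1] fail.

### 3.2. Example

Take the direct sum of the quantum groups $SU_{q_n}(2)$, with $q_n\to0$. Let $u$ be the fundamental corepresentation of $SU_q(2)$, with $u_{21}=c$ and $u_{12}=-qc^*$. Let $\phi$ be the Haar state, so that $\phi(c^*c)=(1+q^2)^{-1}\ge1/2$.

Since $u$ is contained in $W$, the element $c$ is a coefficient of $W$ between unit vectors. Hence $(c_n)\in A_n(W)$.

For any coefficient $z=w(\xi,\eta)$ of $SU_q(2)$, the Peter–Weyl orthogonality relations give $|\phi(zu_{12}^*)|\le\|\xi\|\|\eta\|\phi(u_{12}u_{12}^*)$. That is, $|\phi(zc)|\le q\|\xi\|\|\eta\|\phi(c^*c)$.

So $\phi_n(z_nc_n)\to0$ for every $(z_n)\in A_n(W)$, and $(c_n^*)\notin A_n(W)$. Here $A_n(W)$ is not even a C\*-algebra.

## 4. A C\*-algebra of coefficients

We choose a subalgebra of the basis on which countably many limits are uniform. The corresponding coefficients then form a C\*-algebra stable under the coproduct.

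### 4.1. Notations

The spans $D_1$ of $J\mathfrak N_T^*JD$ and $D_2$ of $\Lambda(\mathfrak N_{RTR}^*\mathfrak N_T)$ are dense in $H$. If $z$ is the element (8) with $c\in\mathfrak N_{RTR}^*\mathfrak N_T$, then
$$z^*z\le\|\Lambda(u)\|^2\rho_\zeta^*\Gamma(cc^*)\rho_\zeta.$$
So $z\in\mathfrak N_{RTR}$ by right invariance.

Choose $\xi_{km}\in D_1$ and $\eta_{km}\in D_2$ converging to $e_k$ almost everywhere as $m\to\infty$. Then $u_{ijm}=R(w(\xi_{jm},\eta_{im}))^*$ belongs to $\mathfrak N_T$.

Let $U_t$ stand for any of $P^{it},V_t,\Delta^{it}$. These groups are decomposable. Fix a countable set $S\subset D$ containing all the vectors
$$e_k,\quad w_{ij}e_k,\quad w_{ij}^*e_k,\quad U_te_k\ (t\in\mathbb Q),\quad\xi_{km},\quad\eta_{km},\quad\Lambda(u_{ijm}).$$
The following countably many sequences tend to $0$ almost everywhere as $m\to\infty$:
$$\sum_{l>m}|\langle\zeta,e_l\rangle|^2\ \ (\zeta\in S),\qquad\sum_{l>m}\big(|w_{li}e_k|^2+|w_{il}^*e_k|^2\big),$$
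$$\sup_{|t|\le1/m}|U_te_k-e_k|,\qquad|\xi_{km}-e_k|+|\eta_{km}-e_k|.$$

### 4.2. Definition

Let $B=C_0(X)$ be a separable weakly dense C\*-subalgebra of $N$. Put
$$\mathcal E=[Be_k:k\ge1]\subset D,\qquad A=[w(\mathcal E,\mathcal E)]=[\alpha(B)\beta(B)w_{ij}:i,j\ge1].$$
We call $B$ *admissible* if:

(a) $\|ff_m\|\to0$ for all $f\in B$ and each sequence $(f_m)$ listed in 4.1;

(b) $\langle S,e_k\rangle B\subset B$ for all $k$, and $h$ and $d\nu_0/d\nu$ are continuous functions $X\to\,]0,\infty[$;

(c) $\langle\beta(B)\mathcal E,e_k\rangle\subset B$ for all $k$, and $n(A)\subset B$.

*Admissible algebras exist.* By Egorov's theorem, there are projections $q_n\uparrow1$ in $N$ on which all the sequences converge uniformly and on which $h^{\pm1}$ and $(d\nu_0/d\nu)^{\pm1}$ are bounded. The algebra $[\bigcup Nq_n]$ has every required property except separability. Take a countable weakly dense subset of it containing the $q_n$, and close it countably many times under the operations in (b) and (c).

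From now on $B$ is admissible. By (a) and (b), we have $BS\subset\mathcal E$. Hence $\mathcal E$ is stable under $J$, $w_{ij}$, $w_{ij}^*$ and $U_t$, and $U$ has norm continuous orbits in $\mathcal E$. In particular, $P$-analytic vectors are dense in $\mathcal E$. By (a) and (5),
$$\textstyle\sum_l|w_{li}\xi|^2\ \text{ and }\ \sum_l|w_{il}^*\xi|^2\ \text{ converge in norm for }\xi\in\mathcal E.\tag{9}$$

### 4.3. Lemma

*For $a\in A$, the elements $aw_{ij}$ belong to $A$, and $\sum_jaw_{ij}w_{ij}^*a^*$ converges in norm.*

*Proof.* The rows $(x_j)$ over $A$ for which $\sum x_jx_j^*$ converges in norm form a norm closed space $\mathcal R$. We must show that $(aw_{ij})_j\in\mathcal R$, and we may take $a=w(\xi,\eta)$ with $\xi,\eta\in\mathcal E$.

By (6), our row is the product of the row $(\rho'^*_{w_{il}^*\eta}W)_l$, the contractive matrix $(1\otimes w_{jl}^*)_{l,j}$, and the diagonal matrix with entries $\rho_\xi$. Discarding the indices $l>L$ changes it by at most
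$$\textstyle\|\xi\|\,\big\|\sum_{l>L}|w_{il}^*\eta|^2\big\|^{1/2},$$
which tends to $0$ by (9).

It thus suffices to treat the row $x_j=w(w_{jl}^*\xi,\zeta)$, with $l$ fixed and $\zeta\in\mathcal E$. Its entries lie in $A$ and its norm is at most $\|\xi\|\|\zeta\|$. So we may suppose $\xi$ and $\zeta$ analytic for $P$. Then (4) and (2) give
$$x_j^*=w(Jw_{jl}P^{-1/2}\xi,JP^{1/2}\zeta),\qquad x_jx_j^*\le\|P^{1/2}\zeta\|^2\,\beta\big(|w_{jl}P^{-1/2}\xi|^2\big).$$
We conclude by (9). ∎

### 4.4. Proposition

*(i) $A$ is a weakly dense C\*-subalgebra of $M$, contained in $A_n(W)$. It is invariant under $R,\tau,\sigma,\sigma'$, and these groups are norm continuous on it.*

*(ii) With $A\otimes A=[a\otimes b:a,b\in A]\subset M{}_\beta\!*_\alpha M$, we have*
$$[(A\otimes1)\Gamma(A)]=[(1\otimes A)\Gamma(A)]=A\otimes A.$$

*Proof.* (i) The space $A$ is an algebra by 4.3, and is self-adjoint by (4) applied to analytic vectors. It is weakly dense by (L1). It lies in $A_n(W)$ because $C_c(X)\subset L^2(\nu_0)$. The rest follows from (L2) and 2.4(i).

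(ii) Let $a\in A$ and $g\in B$. By (7) and (5),
$$\textstyle(a\otimes1)\Gamma(\beta(g)w_{ij})=\sum_kaw_{ik}\otimes\beta(g)w_{kj},$$
$$\textstyle a\otimes\beta(g)w_{kj}=\sum_i(aw_{ik}^*\otimes1)\Gamma(\beta(g)w_{ij}).$$
Each sum is a row times a bounded column. The first row lies in $\mathcal R$ by 4.3, and the second by the image of 4.3 under $R$. So both sums converge in norm.

Since $A=\alpha(B)\beta(B)A$, we can move factors from $a$ using $\beta(f)\otimes1=1\otimes\alpha(f)$ and $\alpha(f)\otimes1=\Gamma(\alpha(f))$. This gives $[(A\otimes1)\Gamma(A)]=A\otimes A$. Apply $R$ for the other equality. ∎

## 5. Continuous fields of weights

We define the weights at every point of $X$, prove their invariance, and identify the fibres.

### 5.1. Notations

Put $E=[\beta(B)\mathcal E]$. It is stable under $A$, $J$ and $\Delta^{it}$, and $\langle E,E\rangle\subset B$. For $\xi\in\mathcal E$, the sum $\xi=\sum_kw_{1k}w_{1k}^*\xi$ converges in norm by (9). Hence $E=[AE]$, and $E=AE$ by Cohen's factorization theorem.

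The set
$$\mathfrak n=\{c\in A\cap\mathfrak N_T:\Lambda(c)\in E\}$$
is a $\sigma$-invariant left ideal of $A$. It is dense, since it contains $\alpha(f)\beta(g)u_{ijm}$, which tends to $\alpha(f)\beta(g)w_{ji}^*$. We use the standard identities
$$cJ\Lambda(u)=JuJ\Lambda(c),\qquad\Lambda(ua)=J\sigma_{i/2}(a)^*J\Lambda(u).\tag{10}$$
The second shows that $\mathfrak na\subset\mathfrak n$ when $a\in A$ is in the domain of $\sigma_{i/2}$. So $[\Lambda(\mathfrak n)]$ is stable under $JAJ$.

Let $\mathfrak m$ be the span of $\mathfrak n^*\mathfrak n$. The set $\mathcal U=\{d\in\mathfrak m^+:\|d\|<1\}$ is an increasing approximate unit of $A$, by the proof of [P], 1.4.2. Define $s:M\times\mathfrak m\to N$ by
$$s(a,v^*u)=\langle aJ\Lambda(v),J\Lambda(u)\rangle.$$
By (10),
$$s(c^*c,d)=\langle dJ\Lambda(c),J\Lambda(c)\rangle\qquad(c\in\mathfrak N_T).\tag{11}$$
Thus $s$ is well defined, bilinear, positive on positive pairs, and symmetric on $\mathfrak m\times\mathfrak m$. Also $s(A,\mathfrak m)\subset B$. For $a\in A^+$ and $x\in X$, put
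$$\varphi^x(a)=\sup_{d\in\mathcal U}s(a,d)(x).$$

### 5.2. Proposition

*The $\varphi^x$ are lower semi-continuous weights, KMS for $\sigma$, with $\varphi^x(\alpha(f)a)=f(x)\varphi^x(a)$. The function $\varphi(a)$ is lower semi-continuous and equals $\alpha^{-1}T(a)$ almost everywhere. The cone $F=\{a\in A^+:\varphi(a)\in B\}$ is dense and hereditary, and $\mathfrak N_\varphi=\mathfrak n$.*

*Proof.* Semi-continuity, $B$-linearity and $\sigma$-invariance are immediate from the definition. If $a'=\sigma_{i/2}(a)$, then (10) and the symmetry of $s$ give
$$s(a^*d'a,d)=s(a'da'^*,d').$$
Taking suprema over $d,d'\in\mathcal U$ yields $\varphi^x(a^*a)=\varphi^x(a'a'^*)$, which is the KMS condition.

The normal weight $\sup_d\nu(s(\cdot,d))$ on $M$ is $\sigma$-invariant. By (11) it agrees with $\Phi$ on the weakly dense $\sigma$-invariant $*$-algebra $\mathfrak M_T$, so it equals $\Phi$ ([PT], 5.9). Evaluating at $\alpha(f)a$ for $f\in N^+$ gives $\varphi(a)=\alpha^{-1}T(a)$ almost everywhere.

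If $c\in\mathfrak n$, then (11) converges in norm to $|\Lambda(c)|^2$, so $c^*c\in F$.

Conversely, suppose $c^*c\in F$. Then $c\in\mathfrak N_T$, and (11) increases to a function of $C_0(X)$ at *every* point. By Dini's theorem, $dJ\Lambda(c)\to J\Lambda(c)$ in norm. Since $dJ\Lambda(c)\in E$ by (10), we get $c\in\mathfrak n$.

Finally, $F$ is hereditary, because two lower semi-continuous functions with a continuous sum are continuous. ∎

The same construction applies to $T_1$. Its GNS map $\beta(h)^{1/2}\Lambda$ has the same $J$ and $\Delta$ and satisfies (3), and its ideal contains $\beta(C_c(X))\mathfrak n$. We obtain weights $\varphi_1^x$, and put $\psi^x=\varphi_1^x\circ R$, so that $\psi=\beta^{-1}T'$ almost everywhere.

With obvious notation, $s_1(a,\beta(g)d)=s(\beta(gh)a,d)$ for $g\in C_c(X)$. So $\psi^x$ is non-zero, or faithful on its fibre, whenever $\varphi^x$ is.

### 5.3. Proposition

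*The slices of 2.1 lie in $A$, and both invariance formulas hold at every point. If no $\varphi^x$ vanishes, then $\Gamma$ is simplifiable.*

*Proof.* For $\zeta\in E$, put $\omega_\zeta=\langle\,\cdot\,\zeta,\zeta\rangle$. The maps $\omega_c$ and $\omega_b$ of 2.1 have the forms $\omega_\zeta$ and $\omega_\zeta\circ R$ respectively. Since $E=AE$, 4.4(ii) shows that the slices lie in $A$.

By polarization and 4.4(ii), the slices $(id\otimes\omega_c)\Gamma(A)$ have closed span $[A\beta(\varphi(\mathfrak m))]$. The ideal $[\varphi(\mathfrak m)]$ equals $B$ if no $\varphi^x$ vanishes. The other side is symmetric.

We turn to invariance. For $y\in A$, the sum $W^*\rho'_{e_i}y=\sum_k\rho_{e_k}w_{ik}^*y$ converges in norm by 4.3. As $W$ commutes with $1\otimes\beta(B)$, it follows that
$$W^*\rho'_\xi y\in[\rho_EA]\qquad(\xi\in E).$$
On this space, $1\otimes JdJ$ tends pointwise in norm to the identity as $d$ runs through $\mathcal U$.

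Let $c\in\mathfrak n$, $a=c^*c$ and $\xi=\Lambda(c)$. By (3),
$$y^*\,(id*s(\cdot,d))\Gamma(a)\,y=y^*\rho_\xi'^*W(1\otimes JdJ)W^*\rho'_\xi y\ \longrightarrow\ y^*\alpha(\varphi(a))y\tag{12}$$
in norm. Write $\omega=\omega_\zeta\circ R$ as $\omega'(y^*\cdot y)$, with $\omega'$ of the same form, and apply $\omega'$ to (12). We get
$$s\big((\omega*id)\Gamma(a),d\big)\longrightarrow\omega\big(\alpha(\varphi(a))\big)$$
uniformly on $X$, which is (1). The same result for $\varphi_1$, transported by $R$, is the right invariance of $\psi$. ∎

### 5.4. Proposition

*(i) $A$ is a continuous field over $X$, via $\alpha$ and via $\beta$.*

*(ii) For almost every $x$, the weight $\varphi^x$ is faithful on $A^x$.*

*(iii) $A\otimes A$ is Blanchard's minimal tensor product, and likewise for three factors.*

*Proof.* (i) We have $\|a^x\|=\inf\{\|\alpha(g)a\|:g(x)=1\}=n(a)(x)$, and $n(a)\in B$. Apply $R$ for $\beta$.

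(ii) Identify $N$ with $L^\infty(X,\nu)$. By (i) and separability, $A^x$ acts faithfully on $H_x$ for almost every $x$.

The closure of $\Lambda(\mathfrak n)$ in $H$ is stable under $A$ and $JAJ$, so its projection is central in $M$. This projection is $1$, because $\mathfrak n$ is weakly dense. Hence countably many vectors $J\Lambda(u)$, with $u\in\mathfrak n$, are total in almost every $H_x$. If $\varphi^x(a^*a)=0$, then $a^x$ annihilates all of them, so $a^x=0$.

(iii) We quote two results of Blanchard. A separable continuous field $A$ has a field of faithful representations on some Hilbert $B$-module $\mathcal F$ ([B2], 3.3). For any $B$-algebra $C$, the algebra $C\otimes^mA$ then acts faithfully on $C\otimes_B\mathcal F$ ([B1], 4.1).

Take $C=A$ or $C=A\otimes A$, acting on its Hilbert space $K$. Then $C\otimes^mA$ acts faithfully on $\int^\oplus K_x\otimes\mathcal F_x\,d\nu$. Almost everywhere, $A^x$ is faithful on both $\mathcal F_x$ and $H_x$. So the norm is unchanged if we replace $\mathcal F_x$ by $H_x$. ∎

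## 6. The C\*-quantum groupoid of a measured quantum groupoid

A last change of $X$ removes the points where $\varphi^x$ vanishes. In the cases listed in 1.3, it also removes those where $\varphi^x$ is not faithful.

### 6.1. Lemma

*There is an admissible algebra $B'=C_0(X')$ none of whose weights $\varphi'^{x'}$ vanishes. If $\alpha=\beta$ or if $M$ is abelian, all these weights are faithful on their fibres.*

*Proof.* Choose increasing compact sets $Y_n\subset X$, with conull union, on which $\varphi^x$ is faithful. For $k=1_{Y_n}$, put
$$I_k=[\langle\beta(k)\Lambda(\mathfrak n),\Lambda(\mathfrak n)\rangle].$$
Let $B'$ be the C\*-algebra generated by all the $I_k$. It is separable and $[BB']=B'$, which gives a continuous map $\pi:X'\to X$. Its support is $1$, so it is weakly dense.

*Admissibility.* Insert $1\otimes\beta(k)$ in (12). The limit becomes $y^*\alpha(\langle\beta(k)\xi,\xi\rangle)y$. By 4.4(ii), the left side lies in $[A\,\beta(s(\beta(k)A,d))]$. Moreover $s(\beta(k)A,d)\subset I_k$, by (10) and the stability of $[\Lambda(\mathfrak n)]$ under $JAJ$. So $\alpha(I_k)A\subset[\beta(I_k)A]$. Applying $R$, we obtain
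$$A'=[\alpha(B')A]=[\beta(B')A],\qquad E'=[B'E].$$
Conditions (a), (b) and the first half of (c) follow. By 5.4(i), the function $n(\sum\alpha(f_i)a_i)$ is
$$\textstyle x'\mapsto\|\sum f_i(x')a_i^{\pi(x')}\|,$$
which lies in $B'$. Thus $B'$ is admissible, and $A'^{x'}=A^{\pi(x')}$. Since $\alpha(g)\mathcal U\subset\mathcal U'$ for $0\le g\le1$ in $B'$, we have $\varphi'^{x'}\ge\varphi^{\pi(x')}$ on this fibre.

*Non-vanishing.* Fix $x'$ and put $x=\pi(x')$. For some $k=1_{Y_n}$ and $c\in\mathfrak n$, the function $f_0=|\beta(k)\Lambda(c)|^2$ is positive at $x'$. As $f_0\le\varphi(c^*c)$, we get $\varphi^x\ne0$.

*Faithfulness.* Write $\Lambda(c)=b\zeta$ with $b\in A$ and $\zeta\in E$. For every $g\in B$ with $g(x)=1$,
$$\|\alpha(g)\beta(k)b\|\ge\varepsilon:=f_0(x')^{1/2}/\|\zeta\|.$$
By compactness of $Y_n$ and continuity of the field, there is $y\in Y_n$ such that $\|\alpha(g)\beta(g')b\|\ge\varepsilon$ whenever $0\le g,g'\le1$ and $g(x)=g'(y)=1$.

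If $\alpha=\beta$, this forces $x=y$, and $\varphi^x$ is faithful.

If $M$ is abelian, it provides a character $\gamma$ of $A$ with $\gamma\circ\alpha=x$ and $\gamma\circ\beta=y$. For $a\in F$, put $a_\gamma=(\gamma\otimes id)\Gamma(a)\in A^y$. Applying $\gamma$ to (12) gives $\varphi^y(a_\gamma)=\varphi^x(a)$. For $v\in A$, the operator $v\otimes1$ now commutes with $W$, so
$$\|\Gamma(a)(v\otimes1)\|=\|\alpha(n(a))v\|\ge\|a^x\|\,|\gamma(v)|.$$
The infimum of the left side over $\gamma(v)=1$ is $\|a_\gamma\|$. Hence $\varphi^x(a)=0$ implies $a_\gamma=0$, and then $a^x=0$. As $F$ contains all positive compactly supported functions, $\varphi^x$ is faithful. ∎

### 6.2. Theorem

*Let $(N,M,\alpha,\beta,\Gamma,T,T',\nu_0)$ be a measured quantum groupoid with a central basis and with $M_*$ separable. There are separable weakly dense C\*-subalgebras $C_0(X)\subset N$ and $A\subset M$, with $A\subset A_n(W)$, such that:*

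*(i) $A$ is invariant under the co-inverse, the scaling group and both modular groups, and these groups are norm continuous on $A$;*

*(ii) $A$ is a continuous field over $X$ via $\alpha$ and via $\beta$, and*
$$[\Gamma(A)(A\otimes1)]=[\Gamma(A)(1\otimes A)]=A\,{}_\beta\!\otimes^m_\alpha A;$$

*(iii) $T$ and $T'$ induce continuous fields of weights $\varphi$ and $\psi$, the system $(X,\alpha,\beta,A,\Gamma,\varphi,\psi,\nu_0)$ satisfies all the axioms of 2.1 other than (F), and $\Gamma$ is simplifiable;*

*(iv) (F) holds for almost every $x$. It holds for every $x$ if $\alpha=\beta$, if $M$ is abelian, or if $N$ is atomic.*

*Any given countable subset of $A_n(W)$ can be included in $M(A)$. If $N$ is finite-dimensional, then $A=A_n(W)$.*

*Proof.* Take the admissible algebra of 6.1. Assertions (i) and (ii) are 4.4 and 5.4.

By (ii), $\Gamma$ is non-degenerate. By 5.4(iii), the maps $\Gamma*id$ and $id*\Gamma$ restrict to the C\*-tensor products, so coassociativity is inherited from $M$. Since $\Lambda(\mathfrak n)$ is dense in $H$, the GNS representation of $\Phi|_A$ generates $M$, and the same holds for $\Psi$. This gives the normal extensions required in 2.1. The rest of (iii) is 5.2 and 5.3.

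Assertion (iv) follows from 5.4(ii) and 6.1. If $N$ is atomic, take the $q_n$ of finite rank in 4.2, so that every point has positive measure.

If $\xi,\eta\in S$, then $w(\xi,\eta)\in M(A)$, and $S$ may be enlarged by any countable set. Finally, if $N$ is finite-dimensional, then $B=N$ and $\mathcal E=D$. ∎

With the invariance formula as printed in [E1], a C\*-quantum groupoid can exist only when $\alpha=\beta$. In that case 6.2 yields every axiom.

## 7. Back to measured quantum groupoids

Axiom (F) is not needed for the opposite direction.

### 7.1. Proposition

*Suppose that the axioms of 2.1 hold, except possibly (F), and that the normal extensions of $\pi_\Psi\alpha$ and $\pi_\Phi\beta$ are faithful. Then $\pi_\Phi$ and $\pi_\Psi$ are quasi-equivalent, and $\Gamma,\varphi,\psi$ extend to a measured quantum groupoid structure with a central basis on $M=\pi_\Phi(A)''$.*

*Proof.* The KMS weight $\Phi$ extends to a normal semi-finite faithful weight on $M$ ([KV], chapter 1). As the basis is central, this extension has the form $\nu\circ\alpha^{-1}\circ T$.

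Let $\varpi$ be $\Gamma$ acting on $H_\Psi\otimes_\nu H_\Phi$. For $b\in\mathfrak N_\psi\cap\mathfrak N_\Psi$, the normal weights $\theta_b=\Phi\circ(\omega_b*id)$ form a faithful family on $\varpi(A)''$. Let $h_b\in L^1(\nu)$ be the density of $f\mapsto\Psi(b^*\alpha(f)b)$. Integrating (1) gives
$$\theta_b\circ\varpi=\Phi(\alpha(h_b)\,\cdot)\quad\text{on }F.\tag{13}$$

Let $\omega\le\theta_b$ be a normal positive functional, and let $c\in\mathfrak N_\varphi$. By (13), $\omega\varpi(c^*\cdot c)$ is dominated by a vector functional of $\pi_\Phi$. Letting $c$ run through an approximate unit, we see that $\omega\varpi$ is $\pi_\Phi$-normal. So $\varpi$ extends normally to $M$.

The weakly dense left ideal $\mathfrak N_\varphi$ is invariant under the modular group, and is therefore a core for the GNS map of $\Phi(\alpha(h_b)\,\cdot)$. Hence (13) extends to $\mathfrak M_T^+$, which is the left invariance of $T$. The supports of the $h_b$ have supremum $1$, so the extension of $\varpi$ is injective.

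By symmetry, $\varpi$ is also quasi-equivalent to $\pi_\Psi$, and the extension of $\psi$ is right-invariant. Coassociativity extends by normality. Lesieur's modular condition holds because the basis is central. ∎

The faithfulness hypothesis is automatic when $\alpha=\beta$. So this proves [E1], 7.10(i)–(iv), for the axioms as printed there; we do not revisit 7.10(v). With (1), the hypothesis cannot be dropped: take the pair groupoid on $[0,1]$, with Lebesgue measure $\mu$ on the fibres and $\nu=\mu+\delta_0$.
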